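\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{At most $2.89^n$ stable matchings, whatever the quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $n$ jobs and $n$ applicants have fewer than $2.89^n$ stable matchings, even when every participant on both sides has an arbitrary quota of partners. The best previous bound, $2.999^n$, concerned only the case where all quotas are $1$. The proof uses a lemma for counting antichains in posets covered by chains. The same lemma lowers the bound for tangled grids from $11.11^n$ to $6^n$ and determines the maximum for unbalanced markets up to a constant in the base.
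\end{abstract}

\section{Introduction}

An \emph{instance} is a simple bipartite graph whose classes are called \emph{jobs} and \emph{applicants}, in which every vertex $v$ has a positive integer \emph{quota} $b(v)$ and a strict order of preference on its edges. A \emph{matching} is an edge set $M$ with at most $b(v)$ edges at each vertex $v$. The vertex is \emph{full} if it has exactly $b(v)$ of them. An edge $e\notin M$ is \emph{dominated} by $M$ at its end $v$ if $v$ is full and prefers each of its edges in $M$ to $e$. The matching is \emph{stable} if every edge outside it is dominated at one of its ends. This is the usual many-to-many model \cite{BB}. It contains both the marriage problem and the college admissions problem of Gale and Shapley \cite{GS}.

Knuth \cite{Knuth} asked for the largest number $SM(n)$ of stable matchings of $n$ jobs and $n$ applicants when all quotas are $1$. A construction of Irving and Leather \cite{IL}, analysed in \cite{GI} and extended to all $n$ by Thurber \cite{Th}, gives $SM(n)\ge 2.28^n/\mathrm{poly}(n)$.

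Karlin, Oveis Gharan and Weber \cite{KGW} proved the first exponential upper bound, $2^{17n}$. Palmer and P\'alv\"olgyi \cite{PP} used entropy to obtain $11.11^n$ and then a refinement stated as $3.55^n+O(1)$. Kawarabayashi, Wada and Yoneda \cite{KWY} report that the last numerical step of this refinement gives a base near $4.01$ instead, and they prove $SM(n)<2.999^n$. Xu \cite{Xu} obtained $3.3248^n$ by a related argument.

All these theorems assume unit quotas. Replacing a vertex by copies of quota $1$, where this is possible, leads to an exponent that grows with the sum of the quotas. Moreover, \cite{KWY} and \cite{Xu} reveal the partners of the jobs only, and rely on one matching edge settling the situation of both its ends. Our main result removes the assumption on the quotas and lowers the base at the same time.

\begin{thm}\label{thm:main}
Every instance with $N\ge1$ vertices and arbitrary quotas has fewer than $1.7^N$ stable matchings. In particular, $n$ jobs and $n$ applicants have fewer than $2.89^n$ stable matchings, and $SM(n)<2.89^n$.
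\end{thm}

We prove a stronger inequality in the style of Bregman's theorem. The number of stable matchings is at most $\prod_v e^{\psi(\max\{\deg v-b(v),\,0\})}$, where $\psi$ is an explicit increasing function with $\psi(0)=0$ and $e^{\psi}<1.7$.

The definition of stability also makes sense in graphs that are not bipartite. As in \cite{DM}, take a job $v'$ and an applicant $v''$ for each vertex $v$, and replace each edge $uv$ by $u'v''$ and $v'u''$, keeping quotas and preferences. Distinct stable matchings lift to distinct stable matchings, which gives the following.

\begin{cor}
Any $n$ roommates with arbitrary quotas have fewer than $2.89^n$ stable matchings.
\end{cor}

With quotas, it is natural for one class to be much larger than the other. We find the correct order of growth in that situation.

\begin{thm}\label{thm:unbalanced}
Let $2\le p\le q$ with $p$ even. The maximum number of stable matchings of $p$ jobs and $q$ applicants with arbitrary quotas lies between $(q/p)^{p/2}$ and $(80q/p)^{p/2}$.
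\end{thm}

Like the earlier papers, we count the downsets of a rotation poset. Unlike \cite{PP,KWY,Xu}, we do not reveal a random matching. We branch on one element of the poset, as in \cite{KGW}, and measure progress by a sum of vertex weights, as in the measure-and-conquer method \cite{FGK}. A good element is found by averaging over the vertices, in the spirit of Schrijver's proof of Bregman's theorem \cite{Sch}. Lemma~\ref{lem:main} combines these ideas.

\medskip
\textbf{Notation.} Logarithms are natural. We write $Z(P)$ for the number of antichains of a finite poset $P$, including the empty one. This is also the number of its downsets. Subposets always carry the induced order.

\medskip
\textbf{Outline of the paper.} Section~\ref{sec:lemma} contains the counting lemma. In Section~\ref{sec:simple} we describe the rotation poset for arbitrary quotas, apply the lemma to tangled grids, and deduce Theorem~\ref{thm:unbalanced}. Section~\ref{sec:improved} proves Theorem~\ref{thm:main}. The appendices contain the lattice theory and the numerical checks.

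\section{Main Lemma}\label{sec:lemma}

Let $P$ be a finite poset, and let $(C_v)_{v\in V}$ be chains, possibly empty, whose union is $P$. We call the indices $v$ \emph{vertices}. Put $\ell_v=|C_v|$ and $V(\sigma)=\{v:\sigma\in C_v\}$. We use three further parameters.
\begin{itemize}
\item For $v\in V(\sigma)$, the \emph{depth} of $v$ at $\sigma$ is $j_v(\sigma)=|\{\tau\in C_v:\tau\succeq\sigma\}|$. We say that $v$ \emph{ends} at $\sigma$ if its depth there is $1$.
\item $k(\sigma)$ is the number of vertices that end at $\sigma$.
\item The \emph{reach} $U(\sigma)$ is the number of vertices whose chain contains an element $\tau\succeq\sigma$. Thus $U(\sigma)=\sum_{\tau\succeq\sigma}k(\tau)$.
\end{itemize}
A subposet $Q$ is covered by the chains $C_v\cap Q$. Whenever we pass to $Q$, all parameters are computed afresh in $Q$.

Fix weights $h_1\ge h_2\ge\dots>0$, and put $\psi(r)=h_1+\dots+h_r$, with $\psi(0)=0$. Define
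\[
X(\sigma)=\sum_{v\in V(\sigma)}h_{\ell_v},\qquad
S(\sigma)=\sum_{v\in V(\sigma)}\Big(U(\sigma)\,h_{j_v(\sigma)}+k(\sigma)\,\psi\big(j_v(\sigma)-1\big)\Big),
\]
and let $\Lambda(t)=-\log(1-e^{-t})$ for $t>0$.

\begin{lem}\label{lem:main}
Suppose that every nonempty subposet of $P$ satisfies
\begin{equation}\label{eq:cond}
\sum_\sigma S(\sigma)\ \ge\ \sum_\sigma k(\sigma)\,\Lambda\big(X(\sigma)\big).
\end{equation}
Then $\log Z(P)\le\sum_v\psi(\ell_v)$.
\end{lem}

\begin{proof}
We use induction on $|P|$, the empty poset being trivial. Write $W=\sum_v\psi(\ell_v)$. For $\sigma\in P$, let $P_\sigma$ consist of the elements incomparable with $\sigma$. Sorting the antichains by whether they contain $\sigma$ gives
\[
Z(P)=Z(P-\sigma)+Z(P_\sigma).
\]
By induction, $Z(P-\sigma)\le e^{W-X(\sigma)}$.

Next we compare the weight of a vertex $v$ in $P$ and in $P_\sigma$. The elements of $C_v$ that are $\preceq\sigma$ form a lower segment of $C_v$, at which $v$ has depths $r+1,\dots,\ell_v$ for some $r\le\ell_v$. At most $r$ elements of $C_v$ survive in $P_\sigma$, so $v$ loses at least $h_{r+1}+\dots+h_{\ell_v}$. If $v\in V(\sigma)$, then nothing survives, and $v$ also loses $\psi(r)=\psi(j_v(\sigma)-1)$. By induction, $Z(P_\sigma)\le e^{W-Y(\sigma)}$, where
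\[
Y(\sigma)=\sum_{\tau\preceq\sigma}\ \sum_{v\in V(\tau)}h_{j_v(\tau)}+\sum_{v\in V(\sigma)}\psi\big(j_v(\sigma)-1\big).
\]
Since $\sum_{\sigma\succeq\tau}k(\sigma)=U(\tau)$, we have $\sum_\sigma k(\sigma)Y(\sigma)=\sum_\sigma S(\sigma)$. The numbers $k(\sigma)$ are not all zero, so \eqref{eq:cond} provides a $\sigma$ with $Y(\sigma)\ge\Lambda(X(\sigma))$. This says that $e^{-X(\sigma)}+e^{-Y(\sigma)}\le1$, and therefore $Z(P)\le e^W$.
\end{proof}

\begin{example}
Let $P$ be a chain of $\ell$ elements, covered by itself, and let $h_j=\log\frac{j+1}{j}$. Both sides of \eqref{eq:cond} equal $\log(\ell+1)$, and the lemma gives the exact value $\ell+1$ as its bound for $Z(P)$.
\end{example}

Condition \eqref{eq:cond} mixes depths with the lengths of entire chains. To separate them, we choose a constant $\kappa>0$ and coefficients $c_1,c_2,\dots$ such that
\begin{equation}\label{eq:budget}
B_r:=\sum_{j=1}^r c_jh_j\ \ge\ \Lambda(\kappa h_r)\qquad\text{for every } r\ge1,
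\end{equation}
and we put
\[
T(\sigma)=S(\sigma)-\sum_{v\in V(\sigma)}c_{j_v(\sigma)}h_{j_v(\sigma)},\qquad
L(\sigma)=k(\sigma)\Lambda\big(X(\sigma)\big)-\sum_{v\text{ ends at }\sigma}\Lambda(\kappa h_{\ell_v}).
\]

\begin{cor}\label{cor:local}
Assume \eqref{eq:budget}. If $\sum_\sigma T(\sigma)\ge\sum_\sigma L(\sigma)$ in every nonempty subposet of $P$, then $\log Z(P)\le\sum_v\psi(\ell_v)$. Moreover, writing $k=k(\sigma)$,
\begin{equation}\label{eq:loss}
L(\sigma)\le0\ \text{ if $k=0$ or $k\ge\kappa$},\qquad L(\sigma)\le k\log(\kappa/k)\ \text{ otherwise}.
\end{equation}
\end{cor}

\begin{proof}
The left side of \eqref{eq:cond} minus the right side equals
\[
\sum_\sigma\big(T(\sigma)-L(\sigma)\big)+\sum_{v:\,\ell_v\ge1}\big(B_{\ell_v}-\Lambda(\kappa h_{\ell_v})\big),
\]
so the first statement follows from Lemma~\ref{lem:main}.

For \eqref{eq:loss}, let $k\ge1$. As $\Lambda$ is decreasing and convex, $k\Lambda(X(\sigma))\le\sum\Lambda(kh_{\ell_v})$, where the sum is over the vertices ending at $\sigma$. This settles the case $k\ge\kappa$. For $k<\kappa$, use $\Lambda(at)\le\Lambda(t)+\log(1/a)$ with $a=k/\kappa$. This inequality holds for $0<a\le1$ because $1-e^{-t}$ is concave and vanishes at $0$.
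\end{proof}

\section{General method and a simple bound}\label{sec:simple}

\subsection{From stable matchings to switching posets}

We need only the following features of rotations.

\begin{defi}[Switching poset]
A \emph{switching poset} on a simple bipartite graph is a finite poset in which each element $\sigma$ comes with a nonempty vertex set $V(\sigma)$ and two disjoint perfect matchings $\sigma^+$ and $\sigma^-$ of $V(\sigma)$, in the ordinary graph-theoretic sense. We say that $\sigma$ \emph{creates} the edges of $\sigma^+$ and \emph{deletes} those of $\sigma^-$. We require:
\begin{enumerate}
\item[(S1)] for each vertex $v$, the set $C_v=\{\sigma:v\in V(\sigma)\}$ is a chain;
\item[(S2)] if $\sigma\prec\tau$ and an edge lies in both $\sigma^+\cup\sigma^-$ and $\tau^+\cup\tau^-$, then $\sigma$ creates it and $\tau$ deletes it.
\end{enumerate}
\end{defi}

Each $V(\sigma)$ has equally many jobs and applicants, and at least two of each. Every edge is created at most once and deleted at most once. Every subposet of a switching poset is again a switching poset.

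\begin{prop}\label{prop:rotations}
If an instance has a stable matching, then its stable matchings are in bijection with the downsets of a switching poset on its graph, in which $\ell_v\le\max\{\deg v-b(v),0\}$ for every $v$.
\end{prop}

This is in substance known. For unit quotas it goes back to Irving and Leather \cite{IL}, and for the lattice and the rotations with general quotas see \cite{BB,BAM,EMMM}. Appendix~\ref{app:rotations} gives a full proof of the exact form used here.

\subsection{A bound for tangled grids}

A \emph{partial grid} is a poset with two partitions into chains, called \emph{rows} and \emph{columns}, such that a row and a column have at most one common element. The $n\times n$ \emph{tangled grids} of \cite{PP} are the case of $n$ rows and $n$ columns in which every row meets every column. Their maximum number of downsets, $TG(n)$, is shown there to be at most $11.11^n$.

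\begin{thm}\label{thm:grid}
A partial grid with $s\ge1$ rows and columns in total has fewer than $6^{s/2}$ downsets. In particular, $TG(n)<6^n$.
\end{thm}

We use the following weights, which are checked in Appendix~\ref{app:weights}.

\begin{claim}\label{claim:gridweights}
Let $\kappa=2$, $c_2=3$, and $c_j=2j$ for $j\ne2$. The decreasing sequence
\[
(h_1,\dots,h_5)=(0.3466,\ 0.1754,\ 0.0928,\ 0.0570,\ 0.0381),\qquad h_j=\frac1{j^2-j+6.5}\quad(j\ge6)
\]
satisfies \eqref{eq:budget}, and $\sum_jh_j<\frac12\log6$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Cover the poset by its rows and columns. Subposets of partial grids are partial grids, so by Corollary~\ref{cor:local} it is enough to prove $T(\sigma)\ge L(\sigma)$ for every element of every partial grid.

Suppose that the row and the column of $\sigma$ have depths $i$ and $j$ at $\sigma$. The $i$ elements $\succeq\sigma$ of the row lie in different columns, and similarly for the column. Hence $U(\sigma)\ge i+j$.

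If $k(\sigma)\ne1$, then
\[
T(\sigma)\ge(j-i)h_i+(i-j)h_j=(j-i)(h_i-h_j)\ge0\ge L(\sigma).
\]
If $k(\sigma)=1$, we may assume $i=1<j$. Then
\[
T(\sigma)\ge(j-1)h_1+(j+1-c_j)h_j+\psi(j-1).
\]
For $j=2$ the right side is $2h_1$. For $j\ge3$ it is at least $(j-1)h_1\ge 2h_1$, because $\psi(j-1)\ge(j-1)h_j$. Finally, $2h_1>\log2\ge L(\sigma)$ by \eqref{eq:loss}.
\end{proof}

\subsection{Unbalanced instances}

We turn a switching poset $P$ into a partial grid as in \cite{PP}. Choose one edge of $\sigma^-$ for each $\sigma$, and place $\sigma$ in the row of its job and the column of its applicant. Rows and columns are chains by (S1). A row meets a column at most once, since no edge is deleted twice. So Theorem~\ref{thm:grid} already bounds the number of stable matchings by $6^{N/2}$ for all quotas. It also handles classes of different sizes.

\begin{proof}[Proof of Theorem \ref{thm:unbalanced}]
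The elements of an antichain of $P$ have disjoint vertex sets, each containing at least two jobs. Thus an antichain meets at most $p/2$ columns. The union of any $p/2$ columns is a partial grid with at most $3p/2$ rows and columns. Consequently
\[
Z(P)\le\binom q{p/2}6^{3p/4}\le\Big(2e\cdot6^{3/2}\,\frac qp\Big)^{p/2}\le\Big(\frac{80q}p\Big)^{p/2}.
\]

For the lower bound, put $r=\lfloor q/p\rfloor$. Take two jobs $u,u'$ of quota $r$ and applicants $x_1,\dots,x_r$, $y_1,\dots,y_r$ of quota $1$. The list of $u$, best first, is $x_1,\dots,x_r,y_1,\dots,y_r$, and that of $u'$ is $y_1,\dots,y_r,x_1,\dots,x_r$. Each $x_i$ prefers $u'$ and each $y_i$ prefers $u$.

For $0\le t\le r$, give $y_1,\dots,y_t,x_{t+1},\dots,x_r$ to $u$ and the other applicants to $u'$. An unused edge at $x_i$ or $y_i$ is dominated at the applicant if $i\le t$, and at the job if $i>t$. So these $r+1$ matchings are stable. Taking $p/2$ disjoint copies, and leaving any remaining applicants isolated, gives at least $(r+1)^{p/2}>(q/p)^{p/2}$ stable matchings.
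\end{proof}

\section{Improved bound}\label{sec:improved}

Passing to a grid keeps only two vertices of each element. We now apply Corollary~\ref{cor:local} to a switching poset directly, with the chains $C_v$ of (S1).

\subsection{Properties of switching posets}

For $v\in V(\sigma)$, the \emph{new partner} of $v$ at $\sigma$ is the other end of the edge of $\sigma^+$ at $v$. Among the vertices counted by $U(\sigma)$, let $U^v(\sigma)$ be the number lying in the class that does not contain $v$. Thus $U(\sigma)=U^v(\sigma)+U^w(\sigma)$ whenever $v,w\in V(\sigma)$ are in different classes. For unit quotas, the first part of the next claim is the support bound of \cite{KWY}.

\begin{claim}\label{claim:reach}
Let $v\in V(\sigma)$ and $j=j_v(\sigma)$.
\begin{enumerate}
\item[(i)] $U^v(\sigma)\ge j+1$.
\item[(ii)] Suppose that for some $\tau\in C_v$ with $\tau\succeq\sigma$, the new partner of $v$ at $\tau$ ends at $\tau$, but $v$ does not. Then $U^v(\sigma)\ge j+2$.
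\end{enumerate}
\end{claim}

\begin{proof}
The $j$ elements $\succeq\sigma$ of $C_v$ delete $j$ different edges at $v$. The largest element of $C_v$ creates an edge at $v$, and by (S2) this edge is never deleted. The other ends of these $j+1$ edges are distinct and are counted by $U^v(\sigma)$. This proves (i).

In (ii), consider the edge $vw$ created by $\tau$. An element deleting it would lie above $\tau$ in $C_w$, and there is no such element. The edge is also not created by the largest element of $C_v$, which differs from $\tau$. So it is different from the previous $j+1$ edges.
\end{proof}

Call a vertex $v$ \emph{exceptional} if $\ell_v\ge2$ and, at the element where $v$ has depth $2$, its new partner ends. For $v\in V(\sigma)$, put $\varepsilon_v(\sigma)=1$ if $v$ is exceptional and $j_v(\sigma)\ge3$, and put $\varepsilon_v(\sigma)=0$ otherwise. Claim~\ref{claim:reach} gives
\begin{equation}\label{eq:reach}
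U^v(\sigma)\ge j_v(\sigma)+1+\varepsilon_v(\sigma).
\end{equation}
The extra unit of reach along the chain of an exceptional vertex will pay for the one configuration in which $T(\sigma)$ may be smaller than $L(\sigma)$.

\subsection{Final calculations}

The weights for this section are also checked in Appendix~\ref{app:weights}.

\begin{claim}\label{claim:weights}
Let $\kappa=4$ and $c_j=2j+2$. The decreasing sequence
\begin{gather*}
(h_1,\dots,h_6)=(0.1733,\ 0.0877,\ 0.0535,\ 0.0361,\ 0.0259,\ 0.0195),\\
h_j=\frac1{j^2+j+10}\quad(j\ge7)
\end{gather*}
satisfies \eqref{eq:budget}, and $\sum_jh_j<\log1.7$.
\end{claim}

Note that $8h_1>\log4$ and $2h_2>h_1$.

We move the terms involving $\varepsilon$ to the depth-$2$ elements of the exceptional vertices. For $v\in V(\sigma)$ with $j=j_v(\sigma)$, let
\[
t_v(\sigma)=\big(U(\sigma)-2j-2-\varepsilon_v(\sigma)\big)h_j+k(\sigma)\psi(j-1),
\]
and define
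\[
T'(\sigma)=\sum_{v\in V(\sigma)}t_v(\sigma),\qquad
E(\sigma)=\sum_{\substack{v\in V(\sigma)\text{ exceptional}\\ j_v(\sigma)=2}}\big(\psi(\ell_v)-\psi(2)\big)\ \ge0.
\]
For an exceptional $v$, the sum of $\varepsilon_v(\sigma)h_{j_v(\sigma)}$ over $\sigma\in C_v$ is $\psi(\ell_v)-\psi(2)$. Hence
\begin{equation}\label{eq:move}
\sum_\sigma T(\sigma)=\sum_\sigma\big(T'(\sigma)+E(\sigma)\big).
\end{equation}

\begin{claim}\label{claim:local}
Every element $\sigma$ of a switching poset satisfies $T'(\sigma)+E(\sigma)\ge L(\sigma)$.
\end{claim}

\begin{proof}
We omit the argument $\sigma$. A vertex that ends at $\sigma$ has $t_v=(U-4)h_1$. Call the other vertices of $V(\sigma)$ \emph{continuing}.

\medskip
\emph{Case 1: $k=0$ or $k\ge4$.} Split $V(\sigma)$ into the edges of $\sigma^+$. If $v$ and $w$ form such an edge and have depths $i$ and $j$, then $U\ge i+j+2+\varepsilon_v+\varepsilon_w$ by \eqref{eq:reach}. Therefore
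\[
t_v+t_w\ge(j-i)h_i+(i-j)h_j\ge0.
\]
So $T'\ge0\ge L$, by \eqref{eq:loss}.

\medskip
\emph{Case 2: $k=2$ or $k=3$.} There are at least $4-k\ge1$ continuing vertices. Take one of them. If its new partner continues, then $U\ge3+3$ by Claim~\ref{claim:reach}(i). If its new partner ends, then $U\ge4+2$ by Claim~\ref{claim:reach}(ii). So $U\ge6$ in both cases.

It follows that $t_v\ge2h_1$ for each vertex that ends, and $t_v\ge kh_1$ for each vertex of depth $2$. For a vertex of depth $j\ge3$ we have $U\ge(j+1+\varepsilon_v)+2$, and so
\[
t_v\ge k\psi(j-1)-(j-1)h_j\ge kh_1+\big(k(j-2)-(j-1)\big)h_j\ge kh_1.
\]
Altogether $T'\ge2kh_1+(4-k)kh_1$. For $k=2$ this is $8h_1>2\log2$, and for $k=3$ it is $9h_1>3\log\frac43$. By \eqref{eq:loss}, $T'\ge L$.

\medskip
\emph{Case 3: $k=1$.} Here $L\le\log4<8h_1$. Let $v$ be the vertex that ends, let $w$ be its new partner, and let $u\ne v$ be a vertex of $V(\sigma)$ in the class of $v$. Write $i\ge2$ and $j\ge2$ for the depths of $u$ and $w$. By Claim~\ref{claim:reach}, $U^u\ge i+1$ and $U^w\ge j+2$. So each class contributes at least $3$ to $U$, and
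\[
U\ge i+j+3\ge7.
\]
A continuing vertex $y$ of depth $r$ therefore has $U\ge(r+1+\varepsilon_y)+3$, which gives
\[
t_y\ge\psi(r-1)-(r-2)h_r\ge h_1.
\]
If $r=2$, then more precisely $t_y=h_1+(U-6)h_2$. There are at least three continuing vertices. If $m$ of them have depth $2$, we obtain
\[
T'\ge(U-1)h_1+m(U-6)h_2.
\]
If $U\ge9$, then $T'\ge8h_1$. If $U=8$, then $i+j\le5$, so $m\ge1$ and $T'\ge7h_1+2h_2>8h_1$. In both situations we are done.

It remains to consider $U=7$. Then $i=j=2$, so
\[
T'\ge6h_1+2h_2=1.2152,
\]
and $w$ is an exceptional vertex of depth $2$ at $\sigma$. If $\ell_w\ge10$, then
\[
E\ge h_3+\dots+h_{10}=0.135+\tfrac1{66}+\tfrac1{82}+\tfrac1{100}+\tfrac1{120}>0.18,
\]
and $T'+E>1.39>\log4$.

If $\ell_w\le9$, then $h_{\ell_w}\ge0.01$, so $e^{-h_{\ell_w}}<0.991$. Put $z=e^{-h_{\ell_v}}\in(0,1)$. Since $X\ge h_{\ell_v}+h_{\ell_w}$,
\[
L=\Lambda(X)-\Lambda(4h_{\ell_v})\le\log\frac{1-z^4}{1-0.991z}.
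\]
The tangent line to $z^4$ at $0.93$ shows that $1-z^4\le3.2442-3.2174z\le3.25(1-0.991z)$. Thus $L\le\log3.25<1.18<T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that a stable matching exists. Let $P$ be the switching poset of Proposition~\ref{prop:rotations}. Each of its subposets is a switching poset, and so satisfies $\sum_\sigma T(\sigma)\ge\sum_\sigma L(\sigma)$ by \eqref{eq:move} and Claim~\ref{claim:local}. Corollary~\ref{cor:local} and Claim~\ref{claim:weights} now give
\[
\log Z(P)\le\sum_v\psi(\ell_v)\le\sum_v\psi\big(\max\{\deg v-b(v),0\}\big)<N\log1.7.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The natural sharp form of Theorem~\ref{thm:main} would say that, for all quotas, the optimal base is the constant $2.28\ldots$ of the Irving--Leather construction. We have neither proved nor disproved this, even for unit quotas, and we do not expect $2.89$ to be optimal. We also do not know whether larger quotas can increase the exponential growth rate.

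One source of loss is Claim~\ref{claim:reach}(i). It is tight for some elements of the Irving--Leather posets, but many others have a much larger reach. Lemma~\ref{lem:main} needs only a weighted average of the reach, so a better bound for that average would lower the base.

For tangled grids, the lower bound $\Omega(4.17^n)$ due to Clay Thomas is reported in \cite{PP}. The growth rate of $TG(n)$ is therefore between $4.17$ and $6$.

\appendix

\section{Proof of Proposition \ref{prop:rotations}}\label{app:rotations}

Write $M(v)$ for the set of edges of $M$ at $v$.

\medskip
\emph{Comparing two stable matchings.} Let $M$ and $M'$ be stable. Say that $v$ \emph{favours} $M$ if $M$ dominates some edge of $M'\setminus M$ at $v$. In that case $v$ is full in $M$, and the worst edge of $M(v)\cup M'(v)$ lies in $M'\setminus M$. So the set $F$ of vertices favouring $M$ is disjoint from the set $F'$ of vertices favouring $M'$. By stability, every edge of $M'\setminus M$ has an end in $F$, and every edge of $M\setminus M'$ has an end in $F'$, hence at most one end in $F$. Therefore
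\[
|M'\setminus M|\le\sum_{v\in F}|M'(v)\setminus M(v)|\le\sum_{v\in F}|M(v)\setminus M'(v)|\le|M\setminus M'|.
\]
The same holds with $M$ and $M'$ interchanged, so all these inequalities are equalities. We conclude the following.
\begin{enumerate}
\item[(a)] Every edge of $M\triangle M'$ has one end in $F$ and the other in $F'$. An edge of $M'\setminus M$ is dominated by $M$ at its end in $F$ and not at its other end, and symmetrically for $M\setminus M'$.
\item[(b)] If $M(v)\ne M'(v)$, then $v$ is full in both matchings, its worst edges in them differ, and it favours the matching whose worst edge is better.
\end{enumerate}
By (b), the sets $M(v)$ with $M$ stable are linearly ordered by their worst edges. An edge dominated at $v$ by one of these sets is dominated by every better one.

\medskip
\emph{The lattice.} Write $M\le M'$ if no job favours $M'$. By (a), this is the same as saying that no applicant favours $M$.

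For arbitrary stable $M$ and $M'$, (a) shows that in each component of $M\triangle M'$ the jobs all favour one matching and the applicants all favour the other. Let $M\wedge M'$ consist of $M\cap M'$ and, in each component, the edges of the matching favoured by the jobs. Each job receives the better of its two sets and each applicant the worse.

This matching is stable. An edge of $M\cup M'$ that it omits is dominated at its job, by (a). An edge outside $M\cup M'$ is either dominated at its job by one of $M,M'$, or dominated at its applicant by both. In either case it is dominated by $M\wedge M'$. Exchanging the two classes defines a stable matching $M\vee M'$.

The stable matchings thus form a sublattice of a product of linear orders, one for each job, so this lattice is distributive. Their indicator vectors satisfy
\begin{equation}\label{eq:modular}
\mathbf 1_M+\mathbf 1_{M'}=\mathbf 1_{M\wedge M'}+\mathbf 1_{M\vee M'}.
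\end{equation}
By Birkhoff's theorem \cite{Bir}, every finite distributive lattice is isomorphic to the lattice of downsets of a poset. Let $P$ be this poset and $D\mapsto M_D$ the isomorphism.

Suppose that $\sigma$ is minimal outside a downset $D$. Applying \eqref{eq:modular} to the downsets $D$ and $\{\tau:\tau\preceq\sigma\}$ shows that $\mathbf 1_{M_{D\cup\{\sigma\}}}-\mathbf 1_{M_D}$ depends only on $\sigma$. Let $\sigma^+$ and $\sigma^-$ be the sets of edges where this vector is $1$ and $-1$, and let $V(\sigma)$ be the set of their ends.

\medskip
\emph{Each element switches one cycle.} Let $M=M_D$, $M'=M_{D\cup\{\sigma\}}$ and $Q=V(\sigma)$. The jobs of $Q$ favour $M$ and the applicants of $Q$ favour $M'$.

For a job $u\in Q$, let $e(u)$ be its best edge outside $M$ that is not dominated by $M$ at the applicant. By (a), every edge of $M'(u)\setminus M(u)$ is a candidate, so $e(u)$ exists and is at least as good as each of these edges. The applicant $v$ of $e(u)$ lies in $Q$. This is clear if $e(u)\in M'$. Otherwise $u$ prefers $e(u)$ to an edge of $M'$, so $M'$ dominates $e(u)$ at $v$, while $M$ does not.

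For an applicant $v\in Q$, let $f(v)$ be its worst edge in $M$. This edge is not in $M'$, so its job lies in $Q$. Following $e$ and $f$ alternately, we find an $M$-alternating cycle $C$ in $Q$. Put $M''=M\triangle C$.

We check that $M''$ is stable. Each applicant $v$ on $C$ exchanges $f(v)$ for a better edge. Thus $M''$ dominates $f(v)$ at $v$, as well as every edge that $M$ dominated there. Now let $g\notin M''$ be an edge that $M''$ does not dominate at its applicant. Then $g\notin M$, and $M$ does not dominate $g$ at its applicant either. So $M$ dominates $g$ at its job $u$. If $u$ is not on $C$, then so does $M''$. If $u$ is on $C$, then $g$ is a candidate for $e(u)$ other than $e(u)$, hence worse than $e(u)$, and again $M''$ dominates $g$ at $u$.

For a job $u$ on $C$, stability of $M$ shows that $e(u)$ is worse than every edge of $M(u)$. It is therefore the worst edge of $M''(u)$, and it is at least as good as the worst edge of $M'(u)$. Hence $M<M''\le M'$. Since $M'$ covers $M$, we get $M''=M'$. So $\sigma^+$ and $\sigma^-$ are the two perfect matchings of the cycle $C$.

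\medskip
\emph{Property (S1).} Suppose that incomparable elements $\sigma$ and $\tau$ both involve $v$. Let $D$ be the set of elements strictly below at least one of them. Both $M_{D\cup\{\sigma\}}$ and $M_{D\cup\{\tau\}}$ differ from their meet $M_D$ at $v$. But at any vertex, the meet of two matchings agrees with one of them, a contradiction.

\medskip
\emph{Property (S2) and the chain lengths.} Add the elements of $P$ one at a time along a linear extension, starting from $M_\emptyset$. By (a), an edge that has just been deleted is dominated at its applicant. Applicants only improve, so the edge never returns. This proves (S2). It also shows that the elements of $C_v$ create distinct edges at $v$, none of which is in $M_\emptyset$. If $C_v$ is nonempty, then $v$ is full in $M_\emptyset$ by (b), and so $\ell_v\le\deg v-b(v)$. \qed

\section{Proofs of Claims \ref{claim:gridweights} and \ref{claim:weights}}\label{app:weights}

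Inequality \eqref{eq:budget} says that $e^{-B_r}\le1-e^{-\kappa h_r}$. Table~\ref{table:weights} verifies it for the weights given as decimals.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{Claim \ref{claim:gridweights}}&\multicolumn{3}{c|}{Claim \ref{claim:weights}}\\
$r$&$B_r$&$e^{-B_r}$&$1-e^{-2h_r}$&$B_r$&$e^{-B_r}$&$1-e^{-4h_r}$\\ \hline
1&0.6932&0.49998&0.50002&0.6932&0.49998&0.50002\\
2&1.2194&0.29541&0.29587&1.2194&0.29541&0.29587\\
3&1.7762&0.16929&0.16939&1.6474&0.19255&0.19265\\
4&2.2322&0.10730&0.10774&2.0084&0.13421&0.13445\\
5&2.6132&0.07330&0.07336&2.3192&0.09836&0.09841\\
6&&&&2.5922&0.07486&0.07503\\ \hline
\end{tabular}
\caption{The values $B_r$ are exact, $e^{-B_r}$ is rounded up, and $1-e^{-\kappa h_r}$ is rounded down.}\label{table:weights}
\end{center}
\end{table}

For the remaining $r$, write $a_r=1/h_r$. Since $1-e^{-t}=2e^{-t/2}\sinh(t/2)\ge te^{-t/2}$, it suffices to show
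\begin{equation}\label{eq:tail}
B_r\ge\log\frac{a_r}\kappa+\frac\kappa{2a_r}.
\end{equation}
We use induction on $r$. The first cases are
\begin{align*}
B_6&=2.6132+\tfrac{12}{36.5}>2.94>\log18.25+\tfrac1{36.5}&&\text{for Claim \ref{claim:gridweights}},\\
B_7&=2.5922+\tfrac{16}{66}>2.834>\log16.5+\tfrac2{66}&&\text{for Claim \ref{claim:weights}}.
\end{align*}
For the induction step, put $a=a_r$, $a'=a_{r-1}$ and $\Delta=a-a'$. For both sequences, $\Delta=c_r-2$, so the left side of \eqref{eq:tail} increases by $(\Delta+2)/a$. Convexity of $1/t$ gives $\log(a/a')\le\frac\Delta2(\frac1a+\frac1{a'})$, so the right side increases by at most
\[
\frac\Delta a+\frac{\Delta(\Delta-\kappa)}{2aa'}.
\]
It is therefore enough that $\Delta(\Delta-\kappa)\le4a'$. For the two sequences this reads
\[
4(r-1)(r-2)\le4\big((r-1)(r-2)+6.5\big)\qquad\text{and}\qquad4r(r-2)\le4(r^2-r+10),
\]
and both hold.

Finally, we bound the sums of the weights. A convex function at the midpoint of a unit interval is at most its integral over that interval. For Claim~\ref{claim:gridweights} this gives
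\[
\sum_jh_j\le0.7099+\int_5^\infty\frac{dt}{t^2+6.25}=0.7099+0.4\arctan\tfrac12<0.8954<\tfrac12\log6.
\]
For Claim~\ref{claim:weights}, we also use $1/(t^2+c)\le t^{-2}-ct^{-4}+c^2t^{-6}$ and obtain
\[
\sum_jh_j\le0.3960+\int_7^\infty\frac{dt}{t^2+9.75}\le0.3960+\frac17-\frac{9.75}{3\cdot7^3}+\frac{9.75^2}{5\cdot7^5}<0.5306<\log1.7.
\]
This proves both claims. \qed

\end{document}
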